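\documentclass[leqno]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\GH}{\mathcal{G\!H}}
\newcommand{\dGH}{\operatorname{d}_{\mathrm{GH}}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{Locally Generic Absence of Geodesics\\ in the Gromov--Hausdorff Class}
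\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every ball of the Gromov--Hausdorff class contains two balls such that each space in the first has no midpoint with a Baire generic space in the second.
Thus the pairs without a geodesic are nonmeagre near every metric space, and their endpoints cover an open dense class.
We also show that two natural strengthenings are false.
Pairs without a geodesic are not dense in any ball, and there is an infinite proper space that is joined by a geodesic to every space at finite distance from it.
\end{abstract}

\section{Introduction}
The Gromov--Hausdorff distance $\dGH(X,Y)$ measures how close, in the sense of Hausdorff, two metric spaces can be placed inside a third one.
It is defined on the class $\GH$ of all nonempty metric spaces and divides this class into clouds, each consisting of the spaces at finite distance from a given one.
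We ask how large the class of pairs is that lie in one cloud but cannot be joined by a shortest curve.

No pair of compact spaces belongs to this class, by a theorem of Ivanov, Nikolaeva and Tuzhilin~\cite{INT}.
Ivanov, Iliadis and Tuzhilin~\cite{IIT} and Chowdhury and M\'emoli~\cite{CM} showed that compact spaces $X,Y$ have an optimal correspondence $R$, and that the metrics
\begin{equation}\label{eq:linear}
 d_t\bigl((x,y),(x',y')\bigr)=(1-t)d_X(x,x')+t\,d_Y(y,y'),\qquad 0<t<1,
\end{equation}
on $R$ trace out a geodesic, called linear.
Borzov, Ivanov and Tuzhilin used the same formula to prove that the distance is intrinsic on all of $\GH$~\cite[Theorem~2.1]{BIT}.
Bogatyi and Tuzhilin proved that $\GH$ is complete~\cite[Theorem~2.1]{BT}.

Vikhrov found noncompact pairs with no optimal correspondence~\cite{V25,V26}.
He joined one such pair by two linear geodesics with a junction of length zero, and described a dense subclass of $\GH$ in which any two spaces at finite distance are joined by a linear geodesic~\cite{V26}.
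He then constructed two countable complete spaces of diameter at most $6$, at distance $1/4$, with no midpoint~\cite[Theorem~4.2]{V}.
This last theorem is our starting point.

The example of~\cite{V} rests on an infimum that is not attained, and an arbitrarily small change of a single distance makes it attained.
One might therefore expect geodesics to exist generically.
This is what happens on a complete connected Riemannian Hilbert manifold: by Ekeland's theorem~\cite{E}, each point is joined by a minimal geodesic to all points outside a meagre set.

We show that every cloud behaves differently, even locally.
Every ball in $\GH$ contains balls $\cU,\cU'$ such that
$$
 \{Y\in\cU': X\text{ and }Y\text{ have a midpoint}\}\ \text{ is meagre for \emph{every} }X\in\cU.
$$
The pairs with a midpoint are also meagre in $\cU\times\cU'$.
Along with midpoints, we can exclude all intermediate points with parameter in $[\theta,1-\theta]$, for any prescribed $0<\theta\le1/2$ (Theorem~\ref{thm:main}).
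It follows that every space in an open dense subclass of $\GH$ is an endpoint of a pair with no geodesic (Corollary~\ref{cor:endpoints}).

The proof expresses $2\dGH$ on the whole of $\cU\times\cU'$ as the upper limit of a sequence of functions that can be increased independently of one another.
A variant of the rigidity argument of~\cite[Lemma~3.1]{V} shows that, if a midpoint exists, then only finitely many terms exceed this upper limit.
The latter condition is meagre.

The remaining results mark the limits of the theorem.
\begin{itemize}
\item ``Meagre'' cannot be replaced by ``nowhere dense'', because of the dense subclass of~\cite{V26}.
\item The interval $[\theta,1-\theta]$ cannot be replaced by $(0,1)$: an open dense class of pairs has intermediate points (Proposition~\ref{prop:ends}).
\item The balls $\cU,\cU'$ cannot be arbitrary: every ball also contains two balls between which all geodesics exist (Theorem~\ref{thm:open}).
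\item The open dense class of endpoints cannot be replaced by the class of all spaces with more than one point (Theorem~\ref{thm:star}).
\end{itemize}
The example in the last item is unbounded.
We do not decide whether a bounded example exists.

\section{Preliminaries}
All metric spaces are nonempty.
As in~\cite{BIT}, we regard $\GH$ as a proper class in von Neumann--Bernays--G\"odel set theory, and $\dGH$ as a pseudometric on it with values in $[0,\infty]$.

\begin{define}
A ball is a class $\cU(A,r)=\{X:\dGH(A,X)<r\}$ with $0<r<\infty$.
Open, dense and nowhere dense subclasses of $\GH$ and of $\GH\times\GH$ are defined by means of balls and their products.
A class is meagre if it is covered by a sequence of nowhere dense classes.
\end{define}
Since $\GH$ is complete~\cite[Theorem~2.1]{BT}, the usual argument with nested balls shows that no nonempty open subclass of $\GH$ or of $\GH\times\GH$ is meagre.

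\begin{define}
The set $\RR(X,Y)$ of correspondences consists of the subsets of $X\times Y$ that project onto both factors.
If $(x,y)\in R$, we call $x$ and $y$ partners under $R$.
The distortion of $R$ is
$$
 \dis R=\sup\bigl\{|d_X(x,x')-d_Y(y,y')|:(x,y),(x',y')\in R\bigr\},
$$
and the distortion of a surjective map is that of its graph.
\end{define}
We use the formula $2\dGH(X,Y)=\inf_{R\in\RR(X,Y)}\dis R$ from~\cite[Theorem~7.3.25]{BBI}, and call $R$ optimal if it attains a finite infimum.
Inversion preserves distortion, and $\dis(T\circ R)\le\dis T+\dis R$.
Passing from a pseudometric space to its metric quotient does not change distortions.
Rounding all distances of a metric space up to multiples of $\eta>0$ gives a metric and changes distances by at most $\eta$.

\begin{define}
A geodesic is a continuous curve in $\GH$ whose length is finite and equal to the distance between its ends.
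Let $0<\dGH(X,Y)<\infty$ and $0<t<1$.
A $t$-point of the pair $(X,Y)$ is a space $M$ with
$$
 \dGH(X,M)=t\dGH(X,Y),\qquad \dGH(M,Y)=(1-t)\dGH(X,Y).
$$
A midpoint is a $1/2$-point.
\end{define}
A geodesic from $X$ to $Y$ contains a $t$-point for each $t$.
If $R\in\RR(X,Y)$ is optimal, then~\eqref{eq:linear} defines a geodesic from $X$ to $Y$, with no compactness assumption~\cite[Theorem~2.1]{BIT}.
The next lemma records the junction device of~\cite{V26}.

\begin{lemma}\label{lem:junction}
Let $\dGH(M,M')=0$, and let $R\in\RR(X,M)$ and $T\in\RR(M',Y)$ satisfy $\dis R+\dis T\le2\dGH(X,Y)<\infty$.
Then $X$ and $Y$ are joined by a geodesic.
\end{lemma}
\begin{proof}
By the triangle inequality, $R$ and $T$ are optimal.
Follow the linear geodesic from $X$ to $M$, and then the one from $M'$ to $Y$ with its initial point omitted.
This curve is continuous because $\dGH(M,M')=0$, and its length is $\dGH(X,Y)$.
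\end{proof}

\section{Neighbourhoods of Discrete Spaces}\label{sec:charts}
We first explain how to place a bounded construction near an arbitrary space.
A \emph{background} is a metric space $W$ with a marked point $w_0$ and with all nonzero distances at least $100$.
If $\diam A\le100$, let $A^W=A\sqcup(W\setminus\{w_0\})$, where both parts keep their metrics and $d(a,w)=d_W(w_0,w)$ for $a\in A$ and $w\in W\setminus\{w_0\}$.
This is a metric space.
We write $sX$ for $X$ with all distances multiplied by $s$.

\begin{lemma}\label{lem:background}
For every metric space $Z$ and every $s>0$, there is a background $W$ such that $\dGH(sA^W,Z)\le50s$ whenever $\diam A\le100$.
\end{lemma}
\begin{proof}
Let $W$ be the set $Z$ with distance $d_Z/s+100$ between distinct points, and mark any point $w_0$.
The map $sA^W\to Z$ that collapses $A$ to $w_0$ has distortion at most $100s$.
\end{proof}

The map $X\mapsto sX$ is a similarity of $\GH$, so it preserves balls, meagre classes, $t$-points and geodesics.
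Suppose that $\delta\le1$ and that a scale invariant statement about the balls $\cU(A^W,\delta)$ and $\cU(B^W,\delta)$ has been proved for every background $W$.
By Lemma~\ref{lem:background} with $s<r/51$, it then holds for two balls inside any given ball $\cU(Z,r)$.

Next we recall the decomposition of a space near a discrete one; compare~\cite{IT}.
Let all nonzero distances in $A$ be at least $2\delta$, and let $X\in\cU(A,\delta)$.
A correspondence between $X$ and $A$ of distortion less than $2\delta$ is the graph of a surjection $\pi:X\to A$.
We call $\pi$ a \emph{chart} and write $X_v=\pi^{-1}(v)$ for its fibres.
Thus
$$
 |d_X(x,x')-d_A(v,v')|<2\delta\qquad(x\in X_v,\ x'\in X_{v'}).
$$
If $Y\in\cU(B,\delta)$ also has a chart, then the image of $R\in\RR(X,Y)$ under the two charts is a correspondence $\overline R\in\RR(A,B)$, and
\begin{equation}\label{eq:induced}
 \dis\overline R\le\dis R+4\delta.
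\end{equation}

\section{Generic Pairs without a Midpoint}\label{sec:main}
Fix a background $W$ and a number $0<\theta\le1/2$, and put
$$
 \delta=\theta/16,\qquad c=1-8\delta\in[3/4,1).
$$
Let $G$ be the additive group of finitely supported sequences $g=(g(i))_{i\ge1}$ in $\Z/2\Z$, with zero element $\mathbf0$.
We define a graph $\Gamma$.
Its vertex set $V$ consists of the elements of $G$ and of symbols $p_i,q_i^0,q_i^1$ for $i\ge1$.
Its edges are
$$
 \{p_i,p_{i+1}\},\qquad\{p_i,q_i^0\},\qquad\{p_i,q_i^1\},\qquad\{g,q_i^{g(i)}\}\qquad(i\ge1,\ g\in G).
$$
Each $h\in G$ gives an automorphism $\sigma_h$ of $\Gamma$:
$$
 \sigma_h(p_i)=p_i,\qquad\sigma_h(q_i^j)=q_i^{j+h(i)},\qquad\sigma_h(g)=g+h.
$$
Define distances $a,b$ between distinct vertices as follows:
\begin{equation}\label{eq:metrics}
\begin{array}{c|c|c}
 &a&b\\ \hline
 \{p_i,q_i^0\}&6&7\\
 \{p_i,q_i^1\}&13/2&13/2\\
 \text{other edges}&6&6\\ \hline
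 \{p_1,g\},\ g\in G&10+2c\,\mathbf1_{\{\mathbf0\}}(g)&10+c\\
 \{p_2,g\},\ g\in G&10+c&10+2c\,\mathbf1_{\{\mathbf0\}}(g)\\
 \text{other nonedges}&10&10
\end{array}
\end{equation}
Here $\mathbf1$ denotes an indicator function.
All entries lie in $[6,12)$, so $a$ and $b$ are metrics.
Set $A=(V,a)^W$ and $B=(V,b)^W$, and extend $\sigma_h$ by the identity on $W\setminus\{w_0\}$.
The table shows that
\begin{equation}\label{eq:slack}
 |d_B(\sigma_hv,\sigma_hv')-d_A(v,v')|\le c
 \quad\text{unless }\{v,v'\}=\{p_i,q_i^0\}\text{ with }h(i)=0.
\end{equation}
On the excluded pairs the difference equals $1$.
A choice of $h$ can thus remove any finite number of the pairs with the largest error, but never infinitely many.

\begin{lemma}\label{lem:classification}
Let $C,C'\in\{A,B\}$, and let $R\in\RR(C,C')$ have distortion less than $3$.
Then $R$ is the graph of a bijection that agrees on $V$ with $\sigma_h$ for some $h\in G$.
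If $C=C'$ and $\dis R<2c$, then $h=\mathbf0$.
\end{lemma}
\begin{proof}
Nonzero distances are at least $6$, so $R$ is the graph of a bijection.
Edges of $\Gamma$ have length at most $7$, and all other pairs of distinct points are at distance at least $10$.
Hence the bijection and its inverse preserve edges, and we obtain an automorphism of $\Gamma$.

The vertices of finite degree are exactly the $p_i$.
They span a one-sided infinite path, so each of them is fixed.
The neighbours of $p_i$ of infinite degree are $q_i^0$ and $q_i^1$.
Therefore $q_i^j$ goes to $q_i^{j+h(i)}$ for some sequence $h$ in $\Z/2\Z$, and the remaining set $G$ is preserved.
The image of $g\in G$ is adjacent to every $q_i^{g(i)+h(i)}$, so it equals $g+h$.
Taking $g=\mathbf0$ gives $h\in G$.

If $h\ne\mathbf0$, then $\sigma_h$ changes each of $a(p_1,\mathbf0)$ and $b(p_2,\mathbf0)$ by $2c$.
This proves the last assertion.
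\end{proof}

Let $X\in\cU(A,\delta)$ and $Y\in\cU(B,\delta)$, and choose charts.
For $i\ge1$, put
\begin{equation}\label{eq:phi}
 \varphi_i(X,Y)=\inf_{P,Q}\ \sup\bigl\{d_Y(y,y')-d_X(x,x'):(x,y)\in P,\ (x',y')\in Q\bigr\},
\end{equation}
where $P\in\RR(X_{p_i},Y_{p_i})$ and $Q\in\RR(X_{q_i^0},Y_{q_i^0})$.
Every difference in~\eqref{eq:phi} lies in $[1-4\delta,1+4\delta]$, and hence so does $\varphi_i(X,Y)$.

These numbers do not depend on the charts, and
\begin{equation}\label{eq:lipschitz}
 |\varphi_i(X,Y)-\varphi_i(X',Y')|\le2\dGH(X,X')+2\dGH(Y,Y').
\end{equation}
Indeed, any $X,X'\in\cU(A,\delta)$ have correspondences $R$ with $\dis R<4\delta$.
For each of them, and for any charts, $\dis\overline R<8\delta<2c$.
By Lemma~\ref{lem:classification}, $R$ restricts to a correspondence between $X_v$ and $X'_v$ for every $v\in V$.
The same holds for $Y,Y'$.
Composing $P$ and $Q$ with these restrictions gives~\eqref{eq:lipschitz}, and the case $X'=X$, $Y'=Y$ gives independence of the charts.

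If $R\in\RR(X,Y)$ and $\dis R<2$, then $\dis\overline R<3$.
We call the element $h\in G$ given by Lemma~\ref{lem:classification} for $\overline R$ the \emph{type} of $R$.

\begin{lemma}\label{lem:formula}
Let $X\in\cU(A,\delta)$ and $Y\in\cU(B,\delta)$.
Every correspondence $R\in\RR(X,Y)$ of type $h$ satisfies
\begin{equation}\label{eq:type}
 \dis R\ge\sup\{\varphi_i(X,Y):h(i)=0\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:limsup}
 2\dGH(X,Y)=\limsup_{i\to\infty}\varphi_i(X,Y).
\end{equation}
\end{lemma}
\begin{proof}
A correspondence of type $h$ restricts to a correspondence between $X_v$ and $Y_{\sigma_hv}$ for each $v\in V$.
When $h(i)=0$, its restrictions for $v=p_i$ and $v=q_i^0$ are admissible in~\eqref{eq:phi}.
This proves~\eqref{eq:type}.

Conversely, fix $h\in G$ and $\eps>0$.
For every $i$ with $h(i)=0$, choose $P_i,Q_i$ for which the supremum in~\eqref{eq:phi} is at most $\varphi_i+\eps$.
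Let $R$ be the union of these relations and of the products $X_v\times Y_{\sigma_hv}$ over all remaining $v\in A$.
Then $R\in\RR(X,Y)$.
An element of $P_i$ and an element of $Q_i$ give an error of at most $\varphi_i+\eps$.
By~\eqref{eq:slack}, any other two elements of $R$ give an error of at most $c+4\delta=1-4\delta$, which does not exceed any $\varphi_i$.
Hence $\dis R\le\sup_{h(i)=0}\varphi_i+\eps$.

In particular, $2\dGH(X,Y)\le1+4\delta<2$, so only correspondences that have a type matter in computing the distance.
We obtain
$$
 2\dGH(X,Y)=\inf_{h\in G}\ \sup_{h(i)=0}\varphi_i(X,Y).
$$
This is~\eqref{eq:limsup}, because the sets $\{i:h(i)=0\}$ are exactly the cofinite sets.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $X\in\cU(A,\delta)$ and $Y\in\cU(B,\delta)$ have a $t$-point with $\theta\le t\le1-\theta$.
Then $\varphi_i(X,Y)\le2\dGH(X,Y)$ for all but finitely many $i$.
\end{lemma}
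\begin{proof}
Let $M$ be such a point.
Both $2\dGH(X,M)$ and $2\dGH(M,Y)$ are at most $(1-16\delta)(1+4\delta)<1-12\delta$.
We can therefore choose $R_n\in\RR(X,M)$ and $T_n\in\RR(M,Y)$, all of distortion less than $1-12\delta$, with
$$
 \dis R_n+\dis T_n\longrightarrow2\dGH(X,Y).
$$
Each $T_n\circ R_n$ has distortion less than $2$, and so has a type $h_n$.
We claim that $h_n=h_1$.

By~\eqref{eq:induced}, the relations $R_n^{-1}\circ R_1$ and $T_n\circ T_1^{-1}$ induce self-correspondences of $A$ and $B$ of distortion less than $2-20\delta<2c$.
By Lemma~\ref{lem:classification}, both induced correspondences are the identity on $V$.
Take $x_1\in X_{\mathbf0}$ and $m\in M$ with $(x_1,m)\in R_1$.
Choose $x_n$ with $(x_n,m)\in R_n$ for $n\ge2$, and $y_n$ with $(m,y_n)\in T_n$ for $n\ge1$.
Since $(x_1,x_n)\in R_n^{-1}\circ R_1$, we have $x_n\in X_{\mathbf0}$.
Since $(x_n,y_n)\in T_n\circ R_n$, it follows that $y_n\in Y_{h_n}$.
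Finally, $(y_1,y_n)\in T_n\circ T_1^{-1}$ gives $h_n=h_1$.

If $h_1(i)=0$, then~\eqref{eq:type} now yields $\varphi_i(X,Y)\le\dis R_n+\dis T_n$ for every $n$.
It remains to let $n\to\infty$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cO$ be a ball in $\GH$ and let $0<\theta\le1/2$.
There are balls $\cU,\cU'\subset\cO$, at positive distance from each other, such that the class
$$
 \cE=\{(X,Y)\in\cU\times\cU':(X,Y)\text{ has a $t$-point for some }t\in[\theta,1-\theta]\}
$$
has the following properties.
\begin{enumerate}
\item The class $\cE$ is meagre in $\cU\times\cU'$.
\item For every $X\in\cU$, the class $\{Y:(X,Y)\in\cE\}$ is meagre in $\cU'$.
\item For every $(X,Y)\in\cU\times\cU'$ and $\eps>0$, there is a metric $d'$ on $Y$, bi-Lipschitz equivalent to $d_Y$ and with $|d'-d_Y|\le\eps$, such that $Y'=(Y,d')$ satisfies
$$
 Y'\in\cU',\qquad\dGH(X,Y')=\dGH(X,Y),\qquad(X,Y')\notin\cE.
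$$
\end{enumerate}
In particular, outside a meagre class, the pairs in $\cU\times\cU'$ have no midpoint and no geodesic.
\end{theorem}
\begin{proof}
By Section~\ref{sec:charts}, it suffices to treat $\cU=\cU(A,\delta)$ and $\cU'=\cU(B,\delta)$.
By~\eqref{eq:limsup}, these balls are at distance at least $(1-4\delta)/2$.
Put
$$
 \cN_m=\{(X,Y)\in\cU\times\cU':\varphi_i(X,Y)\le2\dGH(X,Y)\text{ for all }i\ge m\}.
$$
Each $\cN_m$ is closed in $\cU\times\cU'$ by~\eqref{eq:lipschitz}, and $\cE\subset\bigcup_m\cN_m$ by Lemma~\ref{lem:tail}.

Fix $(X,Y)\in\cU\times\cU'$ and a chart $\pi:Y\to B$.
We may assume that $\dis\pi+\eps<2\delta$.
By~\eqref{eq:limsup}, there are indices $i_1<i_2<\cdots$ with
$$
 \varphi_{i_n}(X,Y)>2\dGH(X,Y)-\frac{\eps}{2n}.
$$
Let $\chi_n$ be the indicator function of the fibre of $\pi$ over $q_{i_n}^0$, and set
$$
 d'(y,y')=d_Y(y,y')+\sum_{n\ge1}\frac{\eps}{2n}\,|\chi_n(y)-\chi_n(y')|.
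$$
At most two terms of the sum are nonzero, so $d'$ is a metric with $0\le d'-d_Y\le\eps$.
Only distances between different fibres change.
These exceed $5$, so the two metrics are bi-Lipschitz equivalent.
The space $Y'=(Y,d')$ lies in $\cU'$, and $\pi$ is a chart for it.

Passing from $Y$ to $Y'$ increases $\varphi_{i_n}$ by exactly $\eps/(2n)$ and leaves every other $\varphi_i$ unchanged.
The increments tend to zero, so $\dGH(X,Y')=\dGH(X,Y)$ by~\eqref{eq:limsup}.
Consequently $\varphi_{i_n}(X,Y')>2\dGH(X,Y')$ for every $n$, and $(X,Y')$ lies in no $\cN_m$.
This proves the third assertion.
It also shows that the closed classes $\cN_m$, and their sections with $X$ fixed, have empty interior.
The first two assertions follow.
\end{proof}

Let $W$ be a point, and apply the perturbation in this proof to $(A,B)$ with a small $\eps$.
After multiplication by $1/2$, we get two countable complete spaces of diameter less than $6$, at distance $1/4$, with no midpoint.
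So the construction includes pairs with all the properties stated in~\cite[Theorem~4.2]{V}.

\begin{corollary}\label{cor:endpoints}
For every $r>0$, there is an open dense subclass of $\GH$ each of whose members $X$ has the following property: $\cU(X,r)$ contains a ball in which the spaces having a midpoint with $X$ form a meagre class.
Every $X$ outside a meagre subclass of $\GH$ has this property for all $r>0$.
\end{corollary}
\begin{proof}
Take the union of the balls $\cU$ given by Theorem~\ref{thm:main} for all balls $\cO$ of radius at most $r/2$.
For the second assertion, intersect the resulting classes over $r=1,1/2,1/3,\dots$
\end{proof}

\section{Open Classes of Pairs with Intermediate Points}
We first show that the restriction $\theta>0$ in Theorem~\ref{thm:main} is necessary.

\begin{proposition}\label{prop:ends}
Among the pairs at finite distance, those having a $t$-point for some $t\in(0,1)$ contain an open dense subclass.
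\end{proposition}
\begin{proof}
Take a pair at finite distance and $\eta>0$.
Round both metrics up to multiples of $\eta$.
In the second space, replace one point by a set with mutual distances $\eta$ whose cardinality exceeds that of the first space.
The resulting spaces $A,B$ are not isometric, and all their distances lie in $\eta\Z$.
Hence they have an optimal correspondence $R$, and $D=\dis R$ is a positive multiple of $\eta$.

Let $a,b$ be the pseudometrics on $R$ pulled back from $A,B$, and put
$$
 v=\frac{a-b}D,\qquad\tau=\frac\eta4,\qquad\kappa=\frac{\tau\eta}{6D},\qquad s=\frac\kappa{12}.
$$
The function $v$ takes values in $[-1,1]\cap(\eta/D)\Z$, and $b+\tau v$ is a convex combination of $a$ and $b$.
Let $C$ be the set $R$ with distance $b+\tau v+\kappa$ between distinct points.
The two projections give $2\dGH(C,B)\le\tau+\kappa$ and $2\dGH(A,C)\le D-\tau+\kappa$.
Thus $(A,C)$ tends to the original pair as $\eta\to0$, and $|2\dGH(A,C)-(D-\tau)|\le\kappa$.
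It suffices to find a $t$-point for arbitrary $X\in\cU(A,\kappa/8)$ and $Y\in\cU(C,\kappa/8)$.
For such a pair, $E=2\dGH(X,Y)$ satisfies $|E-(D-\tau)|\le2\kappa$; in particular, $E>3s$.

Choose charts, pull $v$ back to $Y$, and let $M=(Y,d_Y+sv)$.
This is a metric space.
Indeed, for points in three different fibres, the triangle inequalities for $d_Y$ hold with a margin of $\kappa-3\kappa/4=3s$.
Distances within a fibre are unchanged and less than $\kappa/4$.
Distances between two given fibres change by a constant and remain greater than $\kappa/2$.
Clearly $2\dGH(M,Y)\le s$.

Let $T\in\RR(X,Y)$ satisfy $\dis T\le E+\eps$, where $0<\eps\le\kappa$.
For $(x,y),(x',y')\in T$, write $e=d_X(x,x')-d_Y(y,y')$ and $v=v(y,y')$.
The charts give $N\in\eta\Z$ with $|e-(N-\tau v)|\le2\kappa$.
If $e>E-2s$, then $|e-E|\le\kappa$, and so
$$
 |N-D+\tau(1-v)|\le5\kappa.
$$
Since $2\tau+5\kappa<\eta$, this forces $N=D$.
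Then $1-v\le5\kappa/\tau<\eta/D$, whence $v=1$.
In the same way, $e<-(E-2s)$ forces $v=-1$.
In these two cases, and also when $|e|\le E-2s$, we have $|e-sv|\le E-s+\eps$.
Letting $\eps\to0$ gives $2\dGH(X,M)\le E-s$.
By the triangle inequality, $M$ is a $(1-s/E)$-point.
\end{proof}

The next theorem shows that the pairs without a geodesic are not dense in $\cO\times\cO$ for any ball $\cO$.

\begin{theorem}\label{thm:open}
Every ball in $\GH$ contains balls $\cU,\cU'$ such that each $X\in\cU$ is joined by a geodesic to each $Y\in\cU'$.
\end{theorem}
\begin{proof}
Let $A_0=\{u,u'\}$ with $d(u,u')=40$.
Let $B_0=\{p,o,q,u'\}$, where $p,o,q$ are the points $-4,0,4$ of the line and $u'$ is at distance $40$ from each of them.
Put $A=A_0^W$, $B=B_0^W$ and $\delta=1/100$.
By Section~\ref{sec:charts}, it suffices to join arbitrary $X\in\cU(A,\delta)$ and $Y\in\cU(B,\delta)$.
Choose charts, and write $D=2\dGH(X,Y)$ and $K=Y_p\cup Y_q$.
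Collapsing $p,o,q$ to $u$ shows that $D\le8+4\delta$.

Set $e_0=0$ and $e_n=\delta/n$ for $n\ge1$.
For $n\ge1$, choose $R_n\in\RR(X,Y)$ with $\dis R_n\le D+e_n<9$.
The partners of points of $K$ under $R_n$ are at mutual distances less than $18$, so they lie in one fibre $X_w$.
A partner of a point of $Y_{u'}$ is at distance between $30$ and $50$ from them, so $w\in\{u,u'\}$.
After passing to a subsequence and, if necessary, interchanging $u$ and $u'$ in the chart of $X$, we may assume that $w=u$ for all $n$.
Choosing partners, we obtain maps $f_n:K\to X_u$ with
\begin{equation}\label{eq:fn}
 d_Y(y,y')-d_X(f_n(y),f_n(y'))\le D+e_n\qquad(y,y'\in K,\ n\ge1).
\end{equation}
In particular, $D\ge8-4\delta$.

Consider the set $M_0=(K\times\{0,1,2,\dots\})\sqcup\{*,u'\}$.
On the $n$th copy of $K$, put
$$
 d\bigl((y,n),(y',n)\bigr)=
 \begin{cases}
 d_Y(y,y'),&y,y'\text{ in the same fibre},\\
 d_Y(y,y')-6-e_n,&\text{otherwise}.
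 \end{cases}
$$
Let $u'$ be at distance $40$ from all other points, and let all remaining distances between distinct points be $3/2$.
The sets $Y_p\times\{n\}$, $Y_q\times\{n\}$ and $\{*\}$ have diameter at most $2\delta$, and distances between points of different such sets lie in $[3/2,3]$.
Between two given sets, the distance is either constant or differs from $d_Y$ by a constant.
The triangle inequality follows.

Let $M=M_0^W$ and $M'=M\setminus(K\times\{0\})$.
For $N\ge1$, send the copy with index $0$ to the copy with index $N$, send the $n$th copy to the $(n+1)$st for $n\ge N$, and fix all other points.
This bijection $M\to M'$ has distortion at most $e_N$.
Hence $\dGH(M,M')=0$.

Define a correspondence between $Y$ and $M$ as follows.
Relate $y\in K$ to $(y,0)$.
Relate every point of $Y_o$ to $*$ and to every $(y,n)$ with $n\ge1$.
Relate each remaining fibre $Y_w$ to $w$.
Pairs of points from $Y_p$ and $Y_q$ give the error $6$, and all other errors are less than $3$.
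So the distortion equals $6$.

Next, define a correspondence between $M'$ and $X$.
Relate $(y,n)$ to $f_n(y)$, relate $*$ to all of $X_u$, and relate each remaining point $w$ to all of $X_w$.
For $y\in Y_p$ and $y'\in Y_q$, inequality~\eqref{eq:fn} gives
$$
 0<d\bigl((y,n),(y',n)\bigr)-d_X(f_n(y),f_n(y'))\le D-6.
$$
All other errors are at most $3/2<D-6$.
The two distortions therefore add up to at most $D$, and Lemma~\ref{lem:junction} applies.
\end{proof}

\section{A Space Joined to Its Whole Cloud}
The one-point space is joined to every bounded space by a linear geodesic.
In view of Corollary~\ref{cor:endpoints}, it is natural to ask whether any other space is joined to its whole cloud.
We construct one.

Put $L_k=10^k$.
We define finite spaces $S_1\subset S_2\subset\cdots$ with $\diam S_k\le L_k$, starting from a one-point space $S_1$.
Given $S_k$, let $\cA_k$ contain one representative of each isometry class of metric spaces with at most $2|S_k|$ points, diameter at most $L_k$, and distances in $\frac1k\Z$.
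This family is finite.
Let $S_{k+1}$ be the disjoint union of $S_k$ and all members of $\cA_k$, with distance $L_{k+1}$ between points of different summands.
Finally, let $S=\bigcup_kS_k$.

We call $S_j\setminus S_{j-1}$ the $j$th shell, where $S_0=\varnothing$.
A point of the $j$th shell is at distance $L_j$ from every point of $S_{j-1}$.
In particular, bounded subsets of $S$ are finite.
If $\diam C\le L_k$, let $S[k,C]$ be obtained from $S$ by replacing $S_k$ with $C$, each point of $C$ being at distance $L_j$ from the $j$th shell for $j>k$.

\begin{lemma}\label{lem:absorb}
If $|C|\le2|S_k|$ and $\diam C\le L_k$, then $2\dGH(S[k,C],S)\le1/k$.
\end{lemma}
\begin{proof}
Call two spaces adjacent if they have a correspondence of distortion at most $1/k$.
Rounding shows that each of $C$ and $S_k$ is adjacent to a member of $\cA_k$.
The family $\cA_k$ is connected under adjacency: the metric quotients of the truncations $\min\{d,i/k\}$, for $i=kL_k,\dots,1,0$, lead from any member to the one-point space.
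So there is a chain $C,A_1,\dots,A_N,S_k$ of successively adjacent spaces in which $A_1,\dots,A_N$ are distinct members of $\cA_k$.

Using these correspondences, match the summands $C,A_1,\dots,A_N$ of $S[k,C]$ with the summands $A_1,\dots,A_N,S_k$ of $S$, in this order.
Match all other points with themselves.
Distances between different summands are preserved, so the distortion is at most $1/k$.
\end{proof}

For real $\alpha,\beta$ and $\eps>0$, let $P_{\alpha,\eps}(\beta)$ be the point of $[\alpha-\eps,\alpha+\eps]$ nearest to $\beta$.
This is a $1$-Lipschitz function of $\beta$, and
\begin{equation}\label{eq:clamp}
 |\alpha-\xi|\le\lambda+\eps,\quad|\beta-\xi|\le\lambda
 \quad\Longrightarrow\quad|P_{\alpha,\eps}(\beta)-\xi|\le\lambda.
\end{equation}
Indeed, the intervals $[\alpha-\eps,\alpha+\eps]$ and $[\xi-\lambda,\xi+\lambda]$ have a common point, and $P_{\alpha,\eps}(\beta)$ lies between that point and $\beta$.
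In a space $\ell^\infty(I)$ we define $P_{\alpha,\eps}$ coordinatewise; then~\eqref{eq:clamp} holds for the norm.

\begin{theorem}\label{thm:star}
The countable proper space $S$ is joined by a geodesic to every metric space $Y$ with $\dGH(S,Y)<\infty$.
\end{theorem}
\begin{proof}
Let $r=\dGH(S,Y)$.
By Lemma~\ref{lem:junction}, it suffices to construct a space $S'$ with $\dGH(S,S')=0$ and a correspondence between $S'$ and $Y$ of distortion at most $2r$.
Put $\eps_n=2^{-n}$ and choose $R_n\in\RR(S,Y)$ with $\dis R_n\le2r+2\eps_n$, for $n\ge1$.

\emph{Step 1: combining the correspondences.}
Fix $y_0\in Y$, and let $Y_j$ be the closed ball of radius $2L_j$ about $y_0$.
Choose $k_1<k_2<\cdots$ so that $L_{k_1}\ge2r+1$ and $y_0$ has a partner in $S_{k_n}$ under $R_n$.
Comparing distances to this partner and to $y_0$, we get
\begin{equation}\label{eq:balls}
 x\in S_j\iff y\in Y_j\qquad\text{for }(x,y)\in R_n,\ j\ge k_n.
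\end{equation}
Define the index $n(x)$ to be $1$ for $x\in S_{k_2}$, and to be $n$ for $x\in S_{k_{n+1}}\setminus S_{k_n}$, $n\ge2$.
By~\eqref{eq:balls}, the set
$$
 \Omega=\{(x,y)\in S\times Y:(x,y)\in R_{n(x)}\}
$$
is a correspondence.
By the index and the shell of $(x,y)\in\Omega$ we mean those of $x$.

Let $\omega=(x,y)$ and $\omega'=(x',y')$ lie in $\Omega$, and let $n$ be the larger of their indices.
Then
\begin{equation}\label{eq:patch}
 |d_S(x,x')-d_Y(y,y')|\le2r+2\eps_n.
\end{equation}
This is clear if the indices agree.
Suppose that $n(x)<n(x')=n$.
Then $x\in S_{k_n}$, so~\eqref{eq:balls} shows first that $y\in Y_{k_n}$, and then that $y$ has a partner $x''\in S_{k_n}$ under $R_n$.
Since $d_S(x'',x')=d_S(x,x')$, inequality~\eqref{eq:patch} follows.

\emph{Step 2: removing the errors.}
For each $n$, attach a copy of $S$ to $Y$ by the standard formula
$$
 d(x,y)=r+\eps_n+\inf\{d_S(x,x')+d_Y(y',y):(x',y')\in R_n\},
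$$
and measure distances between different copies through $Y$.
Apply the Kuratowski embedding to the union.
We may then assume that $Y\subset\ell^\infty(I)$ and that there are isometric embeddings $\iota_n:S\to\ell^\infty(I)$ with $\|\iota_n(x)-y\|\le r+\eps_n$ for $(x,y)\in R_n$.
For each $y\in Y$, choose a partner $f_n(y)\in S$ under $R_n$.

For $\omega=(x,y)\in\Omega$ of index $n$, define
$$
 z_n(\omega)=\iota_n(x),\qquad
 z_{l+1}(\omega)=P_{z_l(\omega),\,\eps_{l+1}}\bigl(\iota_{l+1}(f_{l+1}(y))\bigr)\quad(l\ge n).
$$
Since $\eps_l=2\eps_{l+1}$, induction and~\eqref{eq:clamp} give $\|z_l(\omega)-y\|\le r+\eps_l$.
Also $\|z_{l+1}(\omega)-z_l(\omega)\|\le\eps_{l+1}$.
So the sequence has a limit $z(\omega)$, and
\begin{equation}\label{eq:z}
 \|z(\omega)-y\|\le r,\qquad\|z(\omega)-z_l(\omega)\|\le\eps_l\quad(l\ge n).
\end{equation}
For $\omega=(x,y)$ and $\omega'=(x',y')$ with larger index $n$, put
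$$
 \rho(\omega,\omega')=P_{d_S(x,x'),\,2\eps_n}\bigl(\|z(\omega)-z(\omega')\|\bigr).
$$
By~\eqref{eq:clamp}, \eqref{eq:patch} and~\eqref{eq:z},
\begin{equation}\label{eq:rho}
 |\rho(\omega,\omega')-d_Y(y,y')|\le2r,\qquad
 |\rho(\omega,\omega')-d_S(x,x')|\le2\eps_n\le1.
\end{equation}
If the indices agree, then~\eqref{eq:z} with $l=n$ shows that $\rho(\omega,\omega')=\|z(\omega)-z(\omega')\|$.

The function $\rho$ is symmetric and nonnegative, and it vanishes on the diagonal.
We check the triangle inequality.
Three elements of one shell have the same index, so for them it follows from the norm.
For elements of three shells $i<j<k$, the sides are within $1$ of $L_j,L_k,L_k$, which suffices.
Finally, let $\omega,\omega'$ lie in the $j$th shell and $\omega''$ in another one.
Then $\rho(\omega,\omega'')$ and $\rho(\omega',\omega'')$ are obtained by projection to the same interval, so they differ by at most $\|z(\omega)-z(\omega')\|=\rho(\omega,\omega')$.
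Their sum is at least $2(L_j-1)\ge L_j+1\ge\rho(\omega,\omega')$.

Let $S'$ be the metric quotient of $(\Omega,\rho)$.
By~\eqref{eq:rho}, the projection $\Omega\to Y$ induces a correspondence between $S'$ and $Y$ of distortion at most $2r$.

\emph{Step 3: the distance from $S'$ to $S$.}
The elements of a fixed index $n$ form a totally bounded subset of $(\Omega,\rho)$.
Indeed, for these elements $x$ ranges over a finite set and $y$ over a bounded set.
Each $f_l(y)$ therefore ranges over a bounded, hence finite, subset of $S$.
So $z_l$ takes finitely many values on them for each $l\ge n$, and~\eqref{eq:z} applies.

Fix $m\ge2$, and write $\Omega_k=\{(x,y)\in\Omega:x\in S_k\}$.
The set $\Omega_{k_m}$ consists of the elements of index less than $m$, so it has a finite $\eps_m$-net.
For $k>k_m$, add to this net one element $(x,y)\in\Omega$ for each $x\in S_k\setminus S_{k_m}$, and call the resulting set $F$.
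For all large $k$ we have $|F|\le2|S_k|$.
By~\eqref{eq:rho}, every element of $\Omega_k$ is within $2\eps_m$ of $F$.
Moreover, $\rho\le L_k+2\eps_m$ on $\Omega_k$: within $\Omega_{k_m}$ we have $\rho\le L_{k_m}+1\le L_k$, and every other pair has larger index at least $m$.

Let $C$ be the metric quotient of $(F,\min\{\rho,L_k\})$.
Send each element of $\Omega_k$ to the class of a nearest element of $F$, and each $(x,y)\in\Omega\setminus\Omega_k$ to $x$.
This defines a surjection $\Omega\to S[k,C]$.
Its error is at most $4\eps_m+2\eps_m$ on pairs in $\Omega_k$, and at most $2\eps_m$ on all other pairs, by~\eqref{eq:rho}.
Lemma~\ref{lem:absorb} now gives
$$
 2\dGH(S',S)\le6\eps_m+\frac1k.
$$
Letting $k\to\infty$ and then $m\to\infty$, we obtain $\dGH(S',S)=0$.
\end{proof}

\end{document}
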